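\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A zero-width absorption line in superlattice modulation spectroscopy of the Bose-Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the response of the Mott-insulating Bose-Hubbard chain to a superlattice modulation that oscillates around a static offset. Without the offset, the absorption near the interaction energy $U$ is known to fill a band of width $4J$, where $J$ is the tunneling amplitude. We show that the offset binds a doublon and a hole into a state whose wave function is the inverse of the single-particle hopping matrix. For every integer filling and every relative offset $0<\eta<1$, we prove that at sufficiently small $J/U$ this state gives an isolated line of zero width. The proof holds to all orders in $J/U$, uniformly in the system size, and without a cutoff on the site occupation. We obtain the weight of the line, its position up to an error of order $J^4/U^3$, and the complete leading-order line shape. For vanishing offset we also compute the first correction to the line shape, which at unit filling moves the maximum from $U+4J^2/U$ to $U+29J^2/U$.
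\end{abstract}

\maketitle

Modulating an optical lattice is one of the basic ways of probing a bosonic Mott insulator. The drive moves an atom to a neighboring site and creates an excess particle (doublon) and a hole, at an energy close to the onsite interaction $U$~\cite{Stoeferle,Iucci,Kollath}. This resonance has been used for precise measurements of $U$~\cite{Mark} and remains a standard calibration~\cite{Kwon}. It has an intrinsic width, because the doublon and the hole run apart. In a chain with tunneling amplitude $J$ and $\bar n$ atoms per site, a uniform modulation is absorbed over a band of width $4(2\bar n+1)J$~\cite{Iucci}.

Loida, Bernier, Citro, Orignac and Kollath~\cite{Loida} showed that a superlattice modulation, which alternates in sign from bond to bond, narrows this band to $4J$. At leading order no other momentum transfer $q$ does better, since the width is $4J|\bar n+1+\bar n e^{iq}|$. Ejima \emph{et al.}~\cite{Ejima} carried the strong-coupling expansion of the density response at unit filling to fifth order and found resonances near the zone boundary. Narrower lines can be obtained by stopping the motion altogether, with a strong tilt~\cite{Ma} or by cutting the lattice into double wells.

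Here we show that the width can be removed while the doublon and the hole remain mobile. It suffices to let the superlattice modulation oscillate around a nonzero mean. A gap then opens in the middle of the absorption band, and the constraint that the doublon and the hole occupy different sites places exactly one bright state in this gap. We prove that this state survives in the full many-body problem as a line of zero width, and we locate it with an error of order $J^4/U^3$. The line shape of Ref.~\cite{Loida} is recovered when the offset vanishes.

The closest results that we know concern other systems. For fermionic Hubbard chains, with or without dimerization, Gebhard \emph{et al.}~\cite{Gebhard} found a delta peak at $U$ in the strong-coupling optical conductivity. It comes from transitions between parallel bands and requires equal tunneling of doublons and holes, which bosons do not have. An exciton-like peak was also seen numerically in strongly dimerized fermionic chains~\cite{Maeshima}. Bound states of two bosons in an otherwise empty dimerized lattice were studied in Ref.~\cite{DiLiberto}. Our convergence proof builds on the method of Kirkwood and Thomas~\cite{KT}, as developed in Refs.~\cite{DK,Yarotsky,BDL} for ground states and single quasiparticles under bounded perturbations. We adapt it to unbounded tunneling and to a two-particle state that becomes isolated only at first order.

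Section~\ref{sec:setup} defines the model and the absorption rate. In Section~\ref{sec:PT} we construct the bound state and compute the line shape and the shift of the line. Section~\ref{sec:results} states the result to all orders and applies it to the calibration of $U$. Section~\ref{sec:zero} treats the chain without offset, and Section~\ref{sec:con} concludes. The convergence proof is given in the Appendix.

\section{Setup and model}\label{sec:setup}

We consider $\bar nL$ bosons on a ring of $L$ sites, with $\bar n\ge1$ an integer and $L\ge8$ even. We write
\begin{equation}
s_j=n_j-\bar n,\qquad D=\frac12\sum_js_j^2,\qquad B_j=a_j^\dagger a_{j+1}+\text{h.c.},\qquad O=\sum_j(-1)^jB_j .
\end{equation}
Up to a constant, the Bose-Hubbard Hamiltonian is $UD-J\sum_jB_j$. The superlattice adds the term $[-\eta J+A\sin(\omega t)]\,O$, where $A$ is a small amplitude and $\eta$ is the offset. The static part is
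\begin{equation}\label{eq:H0}
H_0=UD-T,\qquad T=\sum_jJ_jB_j,\qquad J_j=J[1+(-1)^j\eta].
\end{equation}
Reference~\cite{Loida} treats $\eta=0$. Except in Section~\ref{sec:zero} we take $0<\eta<1$. We use the abbreviations
\begin{equation}
J_\pm=J(1\pm\eta),\qquad r=J_-/J_+,\qquad \nu=\bar n(\bar n+1),\qquad x=J/U .
\end{equation}
The single-particle matrices $h$ and $v$ are defined by $T=\sum_{ij}h_{ij}a_i^\dagger a_j$ and $O=\sum_{ij}v_{ij}a_i^\dagger a_j$. The eigenvalues of $h$ are $\pm2J(\cos^2k+\eta^2\sin^2k)^{1/2}$, so their modulus lies between $2\eta J$ and $2J$.

In linear response at zero temperature, the energy absorption rate per site is
\begin{equation}\label{eq:rate}
\frac1L\overline{\frac{dE}{dt}}=\frac\pi2\,\omega A^2S(\hbar\omega),\qquad
S(E)=\frac1L\sum_{\alpha\ne\text{GS}}|\langle\alpha|O|\text{GS}\rangle|^2\,\delta(E-E_\alpha+E_{\text{GS}}),
\end{equation}
where $|\alpha\rangle$ are the eigenstates of $H_0$. Both $H_0$ and $O$ commute with the translation by two sites and with the reflection $j\to1-j$. Let $\mathcal V$ be the space of states invariant under both operations. By the Perron-Frobenius theorem the ground state is unique and lies in $\mathcal V$. Hence only states in $\mathcal V$ contribute to $S$.

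\section{Response of the Mott insulator with a static offset}\label{sec:MI}

\subsection{Perturbation theory}\label{sec:PT}

\paragraph{Zeroth order}
At $J=0$ the ground state is $|0\rangle=|\bar n,\dots,\bar n\rangle$. Since $\sum_js_j=0$, the eigenvalues of $D$ are integers. We denote the projector on $D=m$ by $P_m$ and set $P=P_1$. The states of energy $U$ are
\begin{equation}
|\psi\rangle=\sum_{i\ne j}\psi_{ij}|i,j\rangle,\qquad |i,j\rangle=\nu^{-1/2}a_i^\dagger a_j|0\rangle .
\end{equation}
We regard $\psi$ as a matrix with zero diagonal, with scalar product $\Tr\psi^\dagger\psi'$. The state $O|0\rangle$ has the matrix $\sqrt\nu\,v$.

\paragraph{First order}
The doublon tunnels with the Bose factor $\bar n+1$ and the hole with the factor $\bar n$. Therefore
\begin{equation}\label{eq:first}
PTP:\quad \psi\ \longmapsto\ \text{off-diagonal part of }\big[(\bar n+1)\,h\psi+\bar n\,\psi h\big].
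\end{equation}
The matrix $h^{-1}$ connects only even sites with odd sites, so it has zero diagonal and is an allowed state. For $\psi=h^{-1}$ the bracket is a multiple of the unit matrix. Thus $h^{-1}$ is a zero mode of $PTP$, and its energy stays at $U$ to first order.

We now show that this mode is isolated in $\mathcal V$. With $R$ the matrix of the translation by two sites,
\begin{equation}\label{eq:h2}
h^2=J_+^2+J_-^2+J_+J_-(R+R^{-1}).
\end{equation}
Every matrix $\psi$ that is invariant under the two symmetries therefore commutes with $h^2$. It splits into the orthogonal parts $\psi_{\parallel,\perp}=(\psi\pm h\psi h^{-1})/2$, which commute and anticommute with $h$, respectively. The symmetries map any site to any other, so the diagonal of $\psi$ vanishes exactly when $\Tr\psi=0$. For $\psi_\perp$ this is automatic. Equation~\eqref{eq:first} separates into two channels,
\begin{equation}\label{eq:channels}
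\psi_\perp\mapsto h\psi_\perp,\qquad
\psi_\parallel\mapsto(2\bar n+1)\big[h\psi_\parallel-L^{-1}\Tr(h\psi_\parallel)\big].
\end{equation}

All eigenvalues in the first channel have modulus at least $2\eta J$. In the second channel, an eigenvalue $(2\bar n+1)\mu$ with $|\mu|<2\eta J$ requires $\psi_\parallel\propto(h-\mu)^{-1}$. As the spectrum of $h$ is symmetric, the trace condition reads
\begin{equation}
0=\Tr(h-\mu)^{-1}=\mu\Tr(h^2-\mu^2)^{-1}.
\end{equation}
The last trace is positive, so $\mu=0$. We conclude that, \emph{for every $L$, zero is a simple eigenvalue of $PTP$ on $P\mathcal V$, and the only one in $(-2\eta J,2\eta J)$}.

The elements of $h^{-1}$ are
\begin{equation}\label{eq:mode}
(h^{-1})_{2i,\,2i+1+2m}=(h^{-1})_{2i+1+2m,\,2i}=\frac{(-r)^m}{J_+[1-(-r)^{L/2}]},\qquad m=0,\dots,L/2-1,
\end{equation}
as one checks by multiplying with $h$. The pair is thus exponentially bound. In the relative coordinate it has the profile of an edge state of the Su-Schrieffer-Heeger chain~\cite{SSH}, each partner acting as a boundary for the other. Its weight in $S$ is
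\begin{equation}\label{eq:Z0}
Z_0=\frac{\nu\,(\Tr vh^{-1})^2}{L\Tr h^{-2}}=\nu(1-r^2)+\mathcal O(r^{L/2}),\qquad 1-r^2=\frac{4\eta}{(1+\eta)^2}.
\end{equation}

\paragraph{Application to the line shape}
Set $u=h/2J$. Direct multiplication gives $v^2=2-R-R^{-1}$ and $hv+vh=2\eta Jv^2$. Together with Eq.~\eqref{eq:h2}, these relations yield
\begin{equation}\label{eq:vparts}
v^2=\frac{4(1-u^2)}{1-\eta^2},\qquad
v_\parallel=\frac{2\eta\,(u^{-1}-u)}{1-\eta^2},\qquad
v_\perp^2=v^2-v_\parallel^2=\frac{4\,w(u)^2}{(1-\eta^2)^2}.
\end{equation}
The last identity uses that $v_\parallel$ is odd in $h$ and so anticommutes with $v_\perp$. We have defined
\begin{equation}
w(y)=\frac{\sqrt{(1-y^2)(y^2-\eta^2)}}{|y|}\quad\text{for }\eta\le|y|\le1,\qquad w(y)=0\quad\text{otherwise}.
\end{equation}

For $L\to\infty$ one has $G(z)=L^{-1}\Tr(z-u)^{-1}=z/\sqrt{(z^2-1)(z^2-\eta^2)}$, so the eigenvalues of $u$ have density $1/(\pi w)$ on the bands. The vector $v_\perp$ therefore has spectral density $4w/[\pi(1-\eta^2)^2]$ per site.

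In $v_\parallel$, the term $u^{-1}$ is the zero mode, and only the term $u$ feeds the continuum. By Eq.~\eqref{eq:channels} we need its spectral density under multiplication by $u$, restricted to traceless matrices. Let $\Sigma(z)$ be the expectation value per site of the corresponding resolvent in the vector $u$. Block inversion with respect to the unit matrix gives $G=1/(z-\Sigma)$. Hence $\Sigma=z-1/G$, whose continuous density is $w/\pi$.

Collecting the three contributions, we obtain to leading order in $J/U$
\begin{equation}\label{eq:shape}
S(E)=\frac{4\nu\eta}{(1+\eta)^2}\,\delta(E-U)
+\frac{2\nu}{\pi J(1-\eta^2)^2}\left[w\Big(\frac{E-U}{2J}\Big)+\frac{\eta^2}{2\bar n+1}\,w\Big(\frac{E-U}{2(2\bar n+1)J}\Big)\right].
\end{equation}
Since $\int w\,dy=\pi(1-\eta)^2/2$, the three weights are $4\eta$, $2$ and $2\eta^2$ in units of $\nu/(1+\eta)^2$. They add up to $2\nu=\langle0|O^2|0\rangle/L$, as they must. At $\eta=0$, Eqs.~\eqref{eq:rate} and \eqref{eq:shape} give the rate $(\nu\omega A^2/J)\sqrt{1-(\hbar\omega-U)^2/4J^2}$ of Ref.~\cite{Loida}.

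\paragraph{Second order}
Measured from the ground-state energy, the second-order Hamiltonian of the pair is
\begin{equation}
H^{(2)}=-\frac1U\sum_{m\ne1}\frac{PTP_mTP}{m-1}+\frac{2\nu}{U}\sum_jJ_j^2 .
\end{equation}
A hop from $j$ to $i$ has the Bose factor $\sqrt{n_j(n_i+1)}$ and changes $D$ by $s_i-s_j+1$. Two hops on disjoint bonds contribute only if one removes the pair and the other creates a new one, and then the two orders cancel. The remaining matrix elements of $UH^{(2)}$ come from two hops on the same bond or on adjacent bonds:
\begin{itemize}
\item[(i)] A bond $j$ that carries only the doublon contributes $[2\nu-\bar n(\bar n+2)/2]J_j^2$ to the diagonal. One that carries only the hole contributes $[2\nu-(\bar n^2-1)/2]J_j^2$. The two brackets add up to $\kappa=3\nu+1/2$.
\item[(ii)] A bond that carries both contributes $[3\nu-(\nu-2)/3]J_j^2$, and exchanges them with amplitude $\nu J_j^2$. On a state symmetric under this exchange the total is $\lambda J_j^2$, with $\lambda=(11\nu+2)/3$.
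\item[(iii)] The doublon or the hole jumps over a site of occupation $\bar n$ with amplitude $-\nu J_+J_-$.
\item[(iv)] A nearest-neighbor pair moves to an adjacent bond. In units of $J_+J_-$, the amplitude is $\nu$ if it keeps its orientation, $\nu-(\bar n^2-1)/2$ if the doublon jumps over the hole, and $\nu-\bar n(\bar n+2)/2$ if the hole jumps over the doublon.
\end{itemize}
For $\bar n=1$ and $\eta=0$ these rules reproduce Eq.~(51) of Ref.~\cite{Ejima}.

We evaluate $UH^{(2)}$ in the state \eqref{eq:mode}, dropping terms of order $r^{L/2}$. With probability $1-r^2$ the pair occupies one strong bond, where (i) and (ii) give $\lambda J_+^2+\kappa J_-^2$. With probability $r^2$ it is separated, and (i) gives $\kappa(J_+^2+J_-^2)$. Rule (iii) connects $m$ with $m\pm1$ with amplitude $-2\nu J_+J_-$ and contributes $4\nu rJ_+J_-=4\nu J_-^2$. Rule (iv) does not contribute, because the amplitude of a pair on a weak bond vanishes. The sum is $\lambda(J_+^2-J_-^2)+(10\nu+1)J_-^2$, so the line is shifted by
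\begin{equation}\label{eq:E2}
E^{(2)}=\frac{(11\nu+2)J_+^2+(19\nu+1)J_-^2}{3U}.
\end{equation}

At unit filling this is $(8J_+^2+13J_-^2)/U$, which can be checked in two limits. For $J_-\to0$ it agrees with the exact double-well frequency $\sqrt{U^2+16J_+^2}$. For $\eta\to0$ it gives $21J^2/U$, the second-order term in the sum of the doublon and hole energies at $k=\pi/2$ in Eqs.~(24) and (25) of Ref.~\cite{Ejima}.

\subsection{Results to all orders}\label{sec:results}

A delta function found at low order could be broadened by higher orders. Moreover, the norm of $T$ grows with $L$, so ordinary perturbation theory gives no control over long chains. The following theorem, proved in the Appendix, settles both points.

\medskip
\noindent\textbf{Theorem.} \emph{Fix an integer $\bar n\ge1$ and $0<\eta<1$. There are constants $x_0>0$ and $C$, depending only on $\bar n$ and $\eta$, such that for $0<J/U\le x_0$ and every even $L\ge8$ the exact spectral function satisfies}
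\begin{equation}\label{eq:thm1}
S(E)=Z\,\delta(E-E_*)\qquad\text{\emph{for}}\quad|E-U|\le\eta J .
\end{equation}
\emph{With $\epsilon=J^2/U^2+r^{L/2}$, the position and the weight of the line obey}
\begin{equation}\label{eq:thm2}
\big|E_*-U-E^{(2)}\big|\le C\,\frac{J^2}{U}\,\epsilon,\qquad
\Big|Z-\frac{4\nu\eta}{(1+\eta)^2}\Big|\le C\epsilon .
\end{equation}
\medskip

Neither the window nor the weight shrinks to zero with increasing $L$. Deep in the Mott phase, a single eigenstate of an arbitrarily long chain thus carries a finite part of the absorption, namely the fraction $2\eta/(1+\eta)^2$ at leading order.

For long chains, Eq.~\eqref{eq:thm2} can be solved for the interaction strength,
\begin{equation}\label{eq:calib}
U=E_*-\frac{(11\nu+2)J_+^2+(19\nu+1)J_-^2}{3E_*}+\mathcal O(J^4/U^3).
\end{equation}
The tunneling amplitudes enter only through the small correction. For example, at $\bar n=1$ and $\eta=1/3$ the line carries $3/8$ of the weight, and $U\simeq E_*-20J^2/E_*$.

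After a weak drive of duration $t$ at a small detuning $\Delta=\hbar\omega-E_*$, the line has absorbed the energy $E_*ZA^2\sin^2(\Delta t/2\hbar)/\Delta^2$ per site. On resonance this grows as $t^2$, which distinguishes the line from the continuum. Its observed width is of order $\hbar/t$, whereas the width without offset saturates at $4J$.

The theorem concerns the linear response of a homogeneous chain at zero temperature. A trap or a strong drive will add some broadening. We have not optimized $x_0$, and we do not claim that it stays bounded away from zero as $\eta\to0$. Comparing $H^{(2)}$ with the gap $2\eta J$ suggests that $U/J\gg\nu/\eta$ is sufficient in practice, but this estimate is not part of the theorem.

\section{Response without the offset}\label{sec:zero}

Rules (i)--(iv) also give the first correction to the line shape at $\eta=0$, for every filling. This section uses ordinary perturbation theory for the infinite chain, without a remainder bound.

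The drive reaches the states $|d\rangle\propto\sum_j(-1)^j\big[|j,j+d\rangle-(-1)^d|j+d,j\rangle\big]$ with $d\ge1$. On them Eq.~\eqref{eq:first} gives $-PTP=JY$, where $Y=\sum_{d\ge1}|d+1\rangle\langle d|+\text{h.c.}$ In units of $J^2/U$, the matrix $H^{(2)}$ has the element $-2\nu$ between $d$ and $d+2$, and the diagonal element $2\kappa$ for $d\ge2$. For $d=1$ the contributions $\kappa$ of (i) and $-\kappa$ of (iv) cancel, leaving $\lambda$. The effective Hamiltonian is therefore
\begin{equation}
H_{\text{eff}}=U+JY+\frac{J^2}{U}\Big[10\nu+1-2\nu Y^2-\frac{13\nu+1}{3}\,|1\rangle\langle1|\Big].
\end{equation}
To first order the ground state is $|0\rangle+T|0\rangle/U$, so the drive creates the pair state $O|0\rangle+POT|0\rangle/U$. At $\eta=0$ we have $hv=-vh$. Equation~\eqref{eq:first} and its analogue for $O$ then give $POT|0\rangle=-PTO|0\rangle$, and the created state is $\sqrt{2\nu L}\,(1+xY)|1\rangle$.

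For $|y|<2$ one has $g(y)=\langle1|(y+i0-Y)^{-1}|1\rangle=(y-i\sqrt{4-y^2})/2$. The states labeled by $y$ have the energy
\begin{equation}\label{eq:Ey}
\hbar\omega=U+Jy+\frac{J^2}{U}(10\nu+1-2\nu y^2).
\end{equation}
To first order in $x$, the semicircular rate acquires four factors. The prefactor $\omega$ gives $1+xy$, and the created state gives $1+2xy$. The Jacobian of Eq.~\eqref{eq:Ey} gives $1+4\nu xy$. The potential at $d=1$ gives $|1+x(13\nu+1)g/3|^{-2}\simeq1-(13\nu+1)xy/3$. Inside the band, the result is
\begin{equation}
\frac1L\overline{\frac{dE}{dt}}\simeq\frac{\nu UA^2}{\hbar J}\sqrt{1-\frac{y^2}{4}}\,\Big[1+\frac{8-\nu}{3}\,xy\Big].
\end{equation}
The maximum lies at $y\simeq4(8-\nu)x/3$, that is, at
\begin{equation}\label{eq:peak}
\hbar\omega_{\text{peak}}\simeq U+\frac{26\nu+35}{3}\,\frac{J^2}{U}.
\end{equation}

The estimate $U+4J^2/U$ of Ref.~\cite{Loida} accounts for the prefactor $\omega$ only. At unit filling the complete shift is $29J^2/U$, while the band edges move by just $5J^2/U$. The maximum therefore approaches the upper edge as $U$ decreases. This agrees qualitatively with the displaced peak and the steep high-frequency flank in the simulations of Ref.~\cite{Loida}.

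\section{Conclusion}\label{sec:con}

A static offset turns a finite part of the $4J$-wide superlattice absorption band into a line of zero width. We proved this for every integer filling and every $0<\eta<1$, deep enough in the Mott phase and uniformly in the system size. Equation~\eqref{eq:calib} then determines $U$ with an error of order $J^4/U^3$. For measurements without an offset, Eq.~\eqref{eq:peak} gives the complete second-order shift of the maximum.

The zero mode $h^{-1}$ is not special to one dimension. By Eq.~\eqref{eq:first}, it exists on any bipartite lattice with an invertible hopping matrix. It remains open how close to the superfluid transition the line survives.

\appendix
\section{Convergent strong-coupling approach}

We prove the theorem. Write $H_0=U(D-x\tau)$ with $\tau=T/J$, and allow complex $x$ with $|x|<x_1$. The radius $x_1$ is decreased finitely many times below. It depends only on $\bar n$ and $\eta$, as do all constants $C$. For each $L$ the Hilbert space is finite dimensional.

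\paragraph{A commutator bound}
To a configuration $s=(s_j)$ with $\sum_js_j=0$ we associate the operator
\[
\hat s=\prod_{j:\,s_j\ne0}|\bar n+s_j\rangle\langle\bar n|_j .
\]
These operators commute with each other, and the product of two of them vanishes if their supports overlap. For $f=\sum_sf_s|s\rangle$ define
\[
\hat f=\sum_sf_s\hat s,\qquad \|f\|=\frac1L\sum_s|f_s| .
\]
Then $\hat f|0\rangle=f$ and $[D,\hat f]=\widehat{Df}$. Operator norms refer to $\|\cdot\|$ unless stated otherwise.

\medskip
\noindent\textbf{Lemma.} \emph{Let $B$ be $\tau$ or $O$, and let $f_1,\dots,f_k\in\mathcal V$ with $k\ge0$. The vector $M_B(f_1,\dots,f_k)=[\cdots[B,\hat f_1],\dots,\hat f_k]|0\rangle$ vanishes for $k>4$, and}
\begin{equation}\label{eq:lemma}
\|M_B(f_1,\dots,f_k)\|\le2(2\bar n+3)\,8^k\prod_{i=1}^k\|Df_i\| .
\end{equation}

\noindent\emph{Proof.}
Consider one bond operator $B_j$ and configurations $s^{(1)},\dots,s^{(k)}$, and put $p_j(s)=s_j^2+s_{j+1}^2$. The nested commutator does not depend on the order of the $\hat s^{(i)}$. It therefore vanishes unless $p_j(s^{(i)})\ge1$ for all $i$.

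Expand the commutator into $2^k$ products. Among three supports that meet the bond, two overlap. So at most two operators can stand on each side of $B_j$, and $k\le4$.

Each $\hat s$ maps a basis state to a basis state or to zero. The absolute values of the amplitudes of $B_j|s\rangle$ sum to at most $n_j+n_{j+1}+1\le2\bar n+1+p_j(s)$. For each product acting on $|0\rangle$, they therefore sum to at most $(2\bar n+3)\prod_ip_j(s^{(i)})$.

Finally, the sum of $p_j(s)$ over all even $j$, or over all odd $j$, equals $2D(s)$. Translation invariance then gives $\sum_sp_j(s)|f_s|=4\|Df\|$ for every $j$. Summing over the configurations and over the $L$ bonds, whose coefficients in $B$ have modulus at most $2$, proves Eq.~\eqref{eq:lemma}. \hfill$\square$

\paragraph{Ground state}
Let $Q=1-|0\rangle\langle0|$. For $c\in Q\mathcal V$ write $\tilde B=e^{-\hat c}Be^{\hat c}$. Since $e^{-\hat c}De^{\hat c}=D+\widehat{Dc}$, the vector $e^{\hat c}|0\rangle$ is an eigenvector of $D-x\tau$ exactly when
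\begin{equation}
Dc=xQ\tilde\tau|0\rangle=xQ\sum_{k=0}^4\frac1{k!}M_\tau(c,\dots,c).
\end{equation}
By the Lemma and multilinearity, this equation defines a contraction of the ball $\|Dc\|\le1$ for small $x_1$. Its fixed point is analytic in $x$ and obeys $\|Dc\|\le C|x|$.

Let $e_0$ be the corresponding eigenvalue, and define $K=e^{-\hat c}(D-x\tau-e_0)e^{\hat c}$ on $\mathcal V$. Because $K|0\rangle=0$, we have $Kf=[K,\hat f]|0\rangle$. Thus
\begin{equation}
K=D-xW,\qquad Wf=[\tilde\tau,\hat f]|0\rangle .
\end{equation}
With $W_0$ the value of $W$ at $x=0$, the Lemma gives
\begin{equation}\label{eq:W}
\|Wf\|\le C\|Df\|,\qquad\|(W-W_0)f\|\le C|x|\,\|Df\| .
\end{equation}

The operator $K$ is block triangular, and its remaining eigenvalues are those of $K'=QKQ$ on $Q\mathcal V$. For $\operatorname{Re}z\le1/2$ we have $\|D(D-z)^{-1}\|\le2$ on this space. A Neumann series then gives
\begin{equation}\label{eq:low}
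\|D(K'-z)^{-1}\|\le4\qquad(\operatorname{Re}z\le1/2).
\end{equation}
For real $x$, it follows that $e^{\hat c}|0\rangle$ is the ground state. The eigenvalues of $UK'$ are then the excitation energies in $\mathcal V$.

We also need the left null vector of $K$,
\begin{equation}\label{eq:left}
\ell(f)=\langle0|f\rangle+x\langle0|WK'^{-1}Qf\rangle,\qquad|\ell(f)|\le CL\|f\| .
\end{equation}
Substitution shows that $\ell(Kf)=0$. The bound follows from Eqs.~\eqref{eq:W} and \eqref{eq:low}. For real $x$, uniqueness of the null vector gives $\ell(f)=\langle\text{GS}|e^{\hat c}f\rangle/\langle\text{GS}|e^{\hat c}|0\rangle$.

\paragraph{The isolated eigenvalue}
If $f=Pf$, then $\hat f\tau|0\rangle$ has $D=2$. Hence $PW_0P=P\tau P$, which we call $\Lambda$. By Section~\ref{sec:PT}, the only eigenvalue of $\Lambda$ on $P\mathcal V$ in $(-2\eta,2\eta)$ is a simple zero.

We first show that $\|(\zeta+\Lambda)^{-1}\|\le C$ on the circle $|\zeta|=\eta$. A state in $P\mathcal V$ is fixed by the amplitudes $\psi_{0j}$, and $\|\psi\|=\sum_j|\psi_{0j}|$. There are at most two such amplitudes for each doublon-hole distance, and $\Lambda$ changes this distance by at most one. The Hermitian matrix $X=(\zeta+\Lambda)(\zeta^*+\Lambda)$ has its spectrum in $[\eta^2,\beta]$, where $\beta=(4\bar n+3)^2$. Therefore
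\[
(\zeta+\Lambda)^{-1}=\frac{\zeta^*+\Lambda}{\beta}\sum_{m\ge0}(1-X/\beta)^m .
\]
Each column of $(1-X/\beta)^m$ has at most $8m+2$ nonzero entries and Euclidean norm at most $(1-\eta^2/\beta)^m$. By the Cauchy-Schwarz inequality, $\|(1-X/\beta)^m\|\le\sqrt{8m+2}\,(1-\eta^2/\beta)^m$. This bound is summable and independent of $L$, which proves the claim.

Now put $z=1+x\zeta$ with $|\zeta|=\eta$, and $P'=Q-P$. On $P'\mathcal V$ we have $D\ge2$. By Eq.~\eqref{eq:W}, the block $N=P'(D-z-xW)P'$ is therefore invertible for small $x_1$, with $\|DN^{-1}\|\le4$. Block inversion gives
\begin{align}
x(z-K')^{-1}&=(P+xN^{-1}P'WP)\,F^{-1}\,(P+xPWN^{-1}P')-xN^{-1}P',\label{eq:res}\\
F&=\zeta+PWP+xPWN^{-1}P'WP .\nonumber
\end{align}
Here $\|F-\zeta-\Lambda\|\le C|x|$, so $\|F^{-1}\|\le C$ for small $x_1$. The right-hand side of Eq.~\eqref{eq:res} is thus analytic in $x$, including at $x=0$. The same holds for the spectral projector
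\begin{equation}\label{eq:Pi}
\Pi=\oint_{|\zeta|=\eta}\frac{d\zeta}{2\pi i}\,x(z-K')^{-1},\qquad\|D\Pi\|\le C .
\end{equation}
At $x=0$ it projects on the zero mode. Its rank is continuous in $x$ and hence equals one.

Consequently, for $x\ne0$, the operator $K'$ has exactly one eigenvalue $z_*=1+x\zeta_*$ in the disc $|z-1|\le\eta|x|$. This proves Eq.~\eqref{eq:thm1} with $E_*=Uz_*$. Inserting a factor $\zeta$ in the integral and taking the trace shows that $\zeta_*$ is analytic, and $|\zeta_*|<\eta$.

\paragraph{The weight}
Let $o=\tilde O|0\rangle$, and let $\rho$ be its image under the spectral projector of $K$ at $z_*$. For real $x$,
\[
LZ=\ell(\tilde O\rho)=\ell\big([\tilde O,\hat\rho]|0\rangle\big)+\ell(\hat\rho\,o).
\]
We turn the last term into a commutator as well, as is done in coupled-cluster response theory~\cite{Koch}. Let $b=(K+z_*)^{-1}o$. Using $K|0\rangle=0$, $K\rho=z_*\rho$ and $\hat b\rho=\hat\rho b$, we find
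\[
[[K,\hat\rho],\hat b]|0\rangle=K\hat\rho\,b-\hat\rho\,o .
\]
The left side equals $-x[[\tilde\tau,\hat\rho],\hat b]|0\rangle$, because $[D,\hat\rho]$ commutes with $\hat b$. Applying $\ell$ removes the term $K\hat\rho\,b$, and we obtain
\begin{equation}\label{eq:Z}
Z=\frac1L\,\ell\Big([\tilde O,\hat\rho]|0\rangle+x\,[[\tilde\tau,\hat\rho],\hat b]|0\rangle\Big).
\end{equation}

This expression is analytic for $|x|<x_1$. The Lemma gives $\|o\|\le C$. Since $Q\rho=\Pi Qo$ and $Qb=(K'+z_*)^{-1}Qo$, Eqs.~\eqref{eq:Pi} and \eqref{eq:low} give $\|D\rho\|\le C$ and $\|Db\|\le C$. The Lemma and Eq.~\eqref{eq:left} then yield $|Z|\le C$, uniformly in $L$. At $x=0$, Eq.~\eqref{eq:Z} reduces to $\langle0|O\Pi O|0\rangle/L=Z_0$.

\paragraph{The remainders}
The unitary operator $\prod_{j\text{ odd}}(-1)^{s_j}$ preserves $\mathcal V$, because $\sum_js_j=0$. It commutes with $D$ and reverses the signs of $\tau$ and $O$. Hence $z_*$ and $Z$ are even functions of $x$.

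Both functions are analytic and bounded on $|x|<x_1$, uniformly in $L$. For $|x|\le x_0=x_1/2$, Cauchy's estimates give
\[
|z_*-1-z_2x^2|\le C|x|^4,\qquad|Z-Z_0|\le C|x|^2,
\]
where $z_2$ is the second Taylor coefficient of $z_*$. At fixed $L$, this coefficient follows from finite-dimensional degenerate perturbation theory. The zero mode is a simple eigenvector of the first-order matrix, so $Ux^2z_2$ is the expectation value of $H^{(2)}$ in the state \eqref{eq:mode}. By Section~\ref{sec:PT}, this equals $E^{(2)}+\mathcal O(r^{L/2}J^2/U)$. Together with Eq.~\eqref{eq:Z0}, this proves Eq.~\eqref{eq:thm2}. \hfill$\square$

\end{document}
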